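# Exact finite size current statistics in the two-boundary Temperley–Lieb loop model at arbitrary loop weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** At loop weight $n=1$, de Gier, Nienhuis and Ponsaing expressed the mean boundary-to-boundary current of the Temperley–Lieb loop model as a logarithmic derivative of a ratio of four symplectic characters. We extend this result to every loop weight $n>0$ and to every cumulant of the current, on an inhomogeneous strip of any finite width. The characters are replaced by the two polynomial solutions of Baxter's equation for the closed strip. The full generating function satisfies a quadratic integral equation whose kernel is built from the same polynomials, and at $n=1$ this gives all cumulants in terms of symplectic characters. We also find the large width limit of the mean current for $0<n<2$.

## Introduction

The Temperley–Lieb loop model, or TL($n$) model, describes the cluster boundaries of the self-dual Potts model with $n^2$ states. On a strip of width $L$ with two open boundaries, some lines cross from one side to the other. Their number is a current, which at $n=1$ counts percolating clusters and describes spin transport at the spin quantum Hall transition.

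The main theorem of Ponsaing's thesis [1, Theorem 3.5.1], based on [2], gives the mean of this current at $n=1$ as a derivative of
$$\log\frac{\tau_L(z)\,\tau_{L+2}(\zeta_0,\zeta_L,z)}{\tau_{L+1}(\zeta_0,z)\,\tau_{L+1}(\zeta_L,z)},$$
where $\tau_L$ is a symplectic character. The proof is conditional on two conjectures. It uses the $q$KZ equation for the ground state [1, 3], which is special to $n=1$. Gorin and Panova [4] later found the asymptotics of this expression.

We remove both the restriction to $n=1$ and the restriction to the mean. Let $P$ and $Q$ be the Baxter polynomials of the closed strip. Theorem 4.1 states that, for every $n>0$, the mean current has the same form as in [1], with the ratio of characters replaced by the divided difference of $P/Q$ between the two boundary parameters. It also gives every higher cumulant by a finite number of residue computations.

Theorem 5.1 gives the large $L$ limit of the mean current for $0<n<2$. It agrees with the conformal predictions of Cardy [5] at $n=1$ and, for even $L$, of Dubail, Jacobsen and Saleur [6]. Conformal invariance of the interfaces has recently been announced for $1\le n\le2$ [7], but we do not use it.

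Several of our tools have antecedents. The description of a transfer matrix spectrum by quadratic equations comes from separation of variables [8]. The conventional Bethe ansatz requires a constraint on the boundary parameters [9, 10], so it does not allow the weight of a crossing line to be varied alone. The Wronskian of $P$ and $Q$ appears in [11], and was used in [12] to differentiate an eigenvalue with respect to $n$ at $n=1$. Our cumulant recursion is analogous to Prolhac's for the exclusion process [13]. Existence and continuation of real Bethe roots are studied in [14, 15], and the last step of Proposition 5.2 is a real-variable form of the dilogarithm trick of [16].

**Layout.** Section 1 defines the model and the current. Section 2 derives functional relations for the transfer matrix, and Section 3 constructs $P$ and $Q$. The main result is stated and proved in Section 4. Section 5 treats the asymptotic limit.

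## 1. The Temperley–Lieb loop model

Write $n=2\cos\gamma>0$, with $\gamma\in[0,\pi/2)$ or $\gamma$ imaginary, and put
$$[x]=\frac{\sin\gamma x}{\sin\gamma},\qquad f^\pm(x)=f(x\pm\tfrac12).$$
At $n=2$ we read $[x]=x$ and $\gamma/\sin\gamma=1$. The function $[x]$ is positive on $(0,2]$ and increasing on $[0,1]$. It satisfies $[x+y][x-y]=[x]^2-[y]^2$ and $[x+1]+[x-1]=n[x]$. *Polynomials, rational functions and degrees always refer to the variable $c=[x]^2$.*

### 1.1 The lattice

Each face carries one of two tiles. Tile $\mathsf A$ joins left to top and bottom to right. Tile $\mathsf B$ joins left to bottom and top to right. Rows come in pairs. In column $k\in\{1,\dots,L\}$ of the lower row the weights are
$$\mathsf A:\ [\tfrac12+z_k-x],\qquad \mathsf B:\ [\tfrac12-z_k+x],$$
and in the upper row $x$ is replaced by $-x$. The two rows are joined by an arc at each side, and every loop has weight $n$.

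The left and right arcs are independently *marked*, that is, attached to the boundary, with probabilities
$$p_0=\frac{[1-2x]}{a_0-[x]^2},\qquad p_L=\frac{[1+2x]}{a_L-[x]^2},\qquad a_i=[\xi_i]^2,\quad \xi_i\in\mathbb C .$$
A *crossing line* is a piece of a strand between successive marks on opposite sides. We count the number $N$ of crossing lines with a factor $b^{N/2}$.

The parameters are called *physical* if $-\frac12<z_k<\frac12$, $a_0,a_L\ge1$ and $b>0$. At $x=0$ all tile weights are then positive, and $p_i=1/a_i$ is arbitrary in $(0,1]$.

### 1.2 Transfer matrix

Cut the strands at the marks. A double row then defines a matrix $T(x)$ on the $2^L$ link patterns of [1, Section 1.1.2], with the following weights.

- A loop marked on one side only falls into boundary arcs. The outermost one, which is recognised by parity, carries its weight $n$.
- Each crossing line has weight $t=t_0\sqrt b$. For even $L$ we take $t_0^2=n$, because a loop marked on both sides contains exactly two crossing lines. For odd $L$ we take $t_0=1$, because all crossing lines lie on the strand running along the strip.

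Up to normalisation, this is the transfer matrix of [1] with $q=-e^{-i\gamma}$, $e^{i\omega_0}=e^{i\omega_L}=q$, $w=e^{-i\gamma(x+1/2)}$ and inhomogeneities $e^{-i\gamma z_k}$.

Let $e_k$ be the bulk Temperley–Lieb generators, and let the idempotents $\mathsf b_0,\mathsf b_L$ mark the first and last strand. Put
$$\check R_k(v)=[1-v]+[v]e_k,\qquad \check K_i(v)=\mathsf b_i+\frac{a_i-[v+\frac12]^2}{a_i-[v-\frac12]^2}(1-\mathsf b_i).$$
Then $\check R_k(v)\check R_k(-v)=[1+v][1-v]$ and $\check K_i(v)\check K_i(-v)=1$.

We use the Yang–Baxter equation and two of its standard consequences [1, Section 1.2.2]. First, the matrices $T(x)$ commute. Second, the *interlacing relation* $OT=T'O$ holds for $O=\check R_k(z_k-z_{k+1})$, $\check K_0(-z_1)$ and $\check K_L(z_L)$. Here $T'$ is obtained from $T$ by $z_k\leftrightarrow z_{k+1}$, $z_1\to-z_1$ and $z_L\to-z_L$ respectively.

**Lemma 1.1.** *For physical parameters, $T(0)^L$ has positive entries. For generic $x,z$ and large $t$, the matrix $T(x)$ has $2^L$ distinct eigenvalues.*

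*Proof.* Draw each link pattern $\alpha$ with links that are monotone in the horizontal direction. Let $\Gamma_\alpha$ be the double row with both arcs marked, whose $k$th column is $\mathsf{AA}$ if site $k$ is linked to the left and $\mathsf{BB}$ otherwise. It is the only double row that keeps every strand monotone when placed on $\alpha$. It fixes $\alpha$ and completes two crossing lines.

In a stack of $L$ copies of $\Gamma_\alpha$, a strand descends at most one row per column, so it cannot join top to bottom. Hence the stack sends every pattern to $\alpha$. This proves the first claim.

Let $v_i(\alpha)$ count the links of $\alpha$ that meet the $i$th vertical lattice line, $0\le i\le L$. If a double row sends $\alpha$ to $\alpha'$ and completes $N$ crossing lines, then
$$v_i(\alpha')+N\le v_i(\alpha)+2 .$$
Equality holds for all $i$ only for $\Gamma_\alpha$. Conjugate $T(x)$ by the diagonal matrix with entries $t^{\sum_i v_i(\alpha)/(L+1)}$. As $t\to\infty$, the matrix $t^{-2}T(x)$ then tends to a diagonal matrix with entries $p_0p_L\prod_k([\frac12\pm z_k]^2-[x]^2)$. These are generically distinct. ∎

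### 1.3 Definition of the current

**Definition 1.1.** Let $\Lambda(x;b)$ be the eigenvalue of $T(x)$ on the Perron–Frobenius eigenvector of $T(0)$. Set
$$\epsilon(x)=\frac{\Lambda(x;b)}{\Lambda(x;1)}-1,\qquad Y_L(x)=\partial_b\epsilon(x)\big|_{b=1},\qquad X_L^{(k)}=Y_L(z_k-\tfrac12).$$

Suppose the tile weights are positive and $0<p_i\le1$. For a strip of $H$ double rows, the Perron–Frobenius theorem gives
$$\lim_{H\to\infty}H^{-1}\log\mathbb E\big[b^{N/2}\big]=\log(1+\epsilon(x)),$$
together with all derivatives in $b$. Thus $\epsilon$ generates the cumulants of the current $N/2$ per double row, and $Y_L$ is its mean. At $n=1$, $Y_L$ and $X_L^{(k)}$ are the edge currents of [1], by Sections 3.1–3.2 there. Note that $\Lambda(x;1)$ does not depend on $a_0,a_L$, since marks do not affect the loop weights.

## 2. Functional relations

Put $m=\lfloor L/2\rfloor$ and $d=L+1-2m\in\{1,2\}$, and define
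$$\phi=\prod_{k=1}^L(c-[z_k]^2),\qquad \Phi=[2x]\phi,\qquad g=(c-a_0)(c-a_L).$$
For a polynomial $R$ of degree at most $L$, let
$$\Lambda_R=\frac{\Phi^++\Phi^-}{[2x]}+[2x+1][2x-1]\frac Rg,\qquad U(x)=\phi(x+1)+[2x][2x+1]\frac{R^+}{g^+}.$$
These are related by
$$[2x+1]\Lambda_R^+=\Phi+[2x+2]U.\tag{2.1}$$

**Proposition 2.1.** *Every joint eigenvalue of the $T(x)$ has the form $\Lambda_R$, where the coefficient of $c^L$ in $R$ is*
$$\rho=-[m][m+d]-(-1)^Lt_0^2(b-1),\tag{2.2}$$
*and*
$$\phi\ \text{ divides the polynomial }\ g^+g^-\,\frac{U(x)U(-x)-\phi(x+1)\phi(x-1)}{[2x]^2}.\tag{2.3}$$

*Proof.* We prove the corresponding matrix identities. By continuity we may take $n\neq2$ and generic $z$.

*Symmetry.* Read a double row from left to right as $K_0(x)C(x)K_L(x)$, where $C$ is the block of tiles. Let $\check R$ act on the two horizontal strands. The Yang–Baxter equation and the identity $[1-v]+n[v]=[1+v]$ give
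$$\begin{gathered}\check R(2x)C(x)=C(-x)\check R(2x),\\ \check R(2x)K_L(x)=[1+2x]K_L(-x),\qquad K_0(-x)\check R(2x)=[1+2x]K_0(x).\end{gathered}\tag{2.4}$$
Hence $T(-x)=T(x)$, and $gT$ is a polynomial of degree at most $L+2$.

*Special values.* Close column $k$ on the right by an unmarked arc. Three of its four configurations have the same connectivity, and their total weight is $[2x+1]$. The fourth moves the arc to the left, with weight $[x-\frac12]^2-[z_k]^2$.

If $[2x+1]=0$ then $p_L=0$, and therefore $T=n\phi^-=(\Phi^++\Phi^-)/[2x]$. This gives the form $\Lambda_R$.

*Leading coefficient.* Let $T_\infty=\lim(-c)^{-L}T(x)$ as $e^{i\gamma x}\to\infty$, and put $\eta=-ie^{i\gamma/2}$. The lower and upper tiles of $T_\infty$ are $\eta^{-1}\mathsf A+\eta\mathsf B$ and $\eta\mathsf A+\eta^{-1}\mathsf B$. Its marks have $p_0=1-e^{-2i\gamma}$ and $p_L=1-e^{2i\gamma}$.

Since $T_\infty$ is independent of $z$, interlacing shows that it commutes with all $e_k$ and $\mathsf b_i$. Since $\eta^2+\eta^{-2}+n=0$, a link between neighbouring sites passes through it unchanged. The link pattern space is generated by a pattern with $m$ such links, and with its remaining site, if any, attached to the left. It therefore suffices to consider $L=0$ and $L=1$.

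For $L=0$ the value is $n+4(t^2-n)\sin^2\gamma$. For $L=1$ the left-attached pattern spans the image of $\mathsf b_0$, so it is an eigenvector. Summing over the four tile configurations gives the eigenvalue
$$-2ne^{i\gamma}+2e^{2i\gamma}+4t^2\sin^2\gamma=-2+4t^2\sin^2\gamma .$$
In general, therefore, $T_\infty$ is the scalar
$$T_\infty=2(-1)^L\cos d\gamma+4t_0^2(b-1)\sin^2\gamma.\tag{2.5}$$
The leading terms of $(\Phi^++\Phi^-)/[2x]$ and $[2x+1][2x-1]$ are $2c^L\cos((L+1)\gamma)$ and $-4c^2\sin^2\gamma$. So (2.5) is equivalent to (2.2).

*Inversion.* At $x=z_k-\frac12$ the lower tile in column $k$ is $\mathsf A$. The upper tile acts as $\check R(-2x)$ on the horizontal strands to its left. Moving it to the left boundary by (2.4) gives
$$T(z_k-\tfrac12)=[2-2z_k]\,S_k .$$
Here $S_k$ carries strand $k$ to the right boundary, then to the left boundary, and back to its place. It is a product of $\check K_0(z_k)$, $\check K_L(z_k)$ and factors $\check R(z_k\pm z_j)$, $j\ne k$.

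By reflection in a horizontal line, $T(-z_k-\frac12)$ is $[2+2z_k]$ times the reversed product with all arguments negated. Thus
$$T(z_k-\tfrac12)T(z_k+\tfrac12)=[2-2z_k][2+2z_k]\prod_{j\ne k}\prod_{\pm,\pm}[1\pm z_k\pm z_j].$$
By (2.1), this is (2.3). ∎

Conditions (2.2) and (2.3) are $L$ quadratic equations for the $L$ lower coefficients of $R$.

**Proposition 2.2.** *For physical parameters, every solution $R$ gives an eigenvalue $\Lambda_R(0)$ of $T(0)$. Exactly one solution gives the Perron–Frobenius eigenvalue, and its Jacobian is non-zero.*

*Proof.* The homogeneous quadratic parts of the equations say that $\phi$ divides $[1+2x][1-2x]R^+R^-$, with $\deg R<L$. For physical $z$, this forces $R$ to have $L$ zeros in $0<c<1$, counted with multiplicity. Hence $R=0$.

The homogeneous parts thus have no non-trivial common zero on the complement of a proper analytic subset of the complex parameters $(z,a_0,a_L,t)$. This set is connected and contains the physical parameters. On it, Bézout's theorem gives $2^L$ solutions with multiplicity, and their symmetric functions are holomorphic. The identity
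$$\det(\mu-gT(x))=\prod_R(\mu-g\Lambda_R(x))$$
holds on an open subset by Lemma 1.1 and Proposition 2.1, and hence everywhere. The claims follow because the Perron–Frobenius eigenvalue is simple. ∎

## 3. The Baxter polynomials

For polynomials $P,Q$ define the polynomials
$$W(P,Q)=\frac{P^+Q^--P^-Q^+}{[2x]},\qquad DP=W(P,1).$$
If $P,Q$ are monic of degrees $i,j$, then $W(P,Q)=[i-j]c^{i+j-1}+\cdots$. We seek monic $P,Q$ of degrees $m+d$ and $m$ such that
$$W(P,Q)=[d]\,\phi,\tag{3.1}$$
and such that both solve Baxter's equation
$$[2x]\Lambda(x)V(x)=\Phi^+(x)V(x-1)+\Phi^-(x)V(x+1).\tag{3.2}$$
Equations (3.1) and (3.2) imply
$$P(x+1)Q(x-1)-P(x-1)Q(x+1)=[d][2x]\Lambda(x).\tag{3.3}$$

**Lemma 3.1.** *Suppose that (3.1) holds and $Q(z_k\pm\frac12)\ne0$ for all $k$. Then $R=g\,W(DQ,DP)/[d]$ solves (2.2) and (2.3) with $b=1$. Both $P$ and $Q$ solve (3.2) with $\Lambda=\Lambda_R$.*

*Proof.* The leading coefficient of $R$ is $-[m][m+d]$. From $W(P,Q)^\pm=Q(DP)^\pm-P(DQ)^\pm$ we obtain $RV/g=W(DV,\phi)$ for $V=P,Q$. This is (3.2). For $V=Q$ it also gives
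$$UQ^+=\phi(x+1)Q^-+\Phi(x)\,(DQ)(x+1).$$
Multiply this equation by its image under $x\to-x$. We find that $\big(U(x)U(-x)-\phi(x+1)\phi(x-1)\big)Q^+Q^-$ is $\Phi$ times an odd entire function. This proves (2.3). ∎

### 3.1 Existence

**Proposition 3.2.** *For physical parameters there are $P,Q$ satisfying (3.1) and (3.2) with $\Lambda=\Lambda(x;1)$. The zeros of $Q$ are simple and lie in $c<0$.*

*Proof.* Let $\vartheta_a(\lambda)=\pi^{-1}\arg[a+i\lambda]$, chosen continuous and odd. Put $\lambda_*=\infty$ for $n\le2$ and $\lambda_*=\pi/(2|\gamma|)$ for $n>2$. For $0<\lambda_1<\dots<\lambda_m<\lambda_*$, consider the Bethe equations $Z(\lambda_j)=j$, where
$$Z(\lambda)=\sum_{k,\pm}\vartheta_{1/2\pm z_k}(\lambda)+\vartheta_1(2\lambda)-\sum_{j,\pm}\vartheta_1(\lambda\pm\lambda_j).\tag{3.4}$$

*From roots to polynomials.* Given a solution, put $Q=\prod_j(c-[i\lambda_j]^2)$. At $x=i\lambda$ the right side of (3.2) for $V=Q$ is a multiple of $\sin\pi Z(\lambda)$, so it vanishes at each $i\lambda_j$. Equivalently, $\phi/(Q^+Q^-)$ has opposite residues at its two simple poles $c=[i\lambda_j\pm\frac12]^2$.

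The operator $D$ sends $1/(c-[i\lambda_j]^2)$ to a function with exactly such a pair of poles. Also $Dc^k=[k]c^{k-1}+\cdots$, with $[k]\ne0$ for $k=1,2$. Hence $[d]\phi/(Q^+Q^-)=D(P/Q)$ for a monic $P$ of degree $m+d$, and Lemma 3.1 applies.

At $n=1$ all polynomials have period $3$ in $x$. Comparing (3.1) with (3.3) then gives
$$\Lambda_R(x)=\phi(x+\tfrac32).\tag{3.5}$$
This is the sum of the weights of all double rows, so it is the Perron–Frobenius eigenvalue.

*Compactness.* Join $n=1$ to the desired value of $n$. We claim that the solutions along this path form a compact set. Roots cannot collide or reach $0$, because the values of $Z$ there are distinct integers. They cannot reach a finite $\lambda_*$, because $Z(\lambda_*)=L+1-m>m$.

Suppose that exactly $k\geq1$ roots tend to infinity along a sequence of solutions, and average their equations. The terms $\vartheta_1(\lambda_i-\lambda_j)$ between these roots cancel. If $n\le2$ along the sequence, then $\vartheta_a(\infty)=\frac12-a\gamma/\pi$, and the average of $Z(\lambda_j)-j$ tends to
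$$Z(\infty)-m-\tfrac12+k(1-\gamma/\pi).\tag{3.6}$$
This equals $(d+k)(1-\gamma/\pi)-1>0$, a contradiction. The remaining possibility is $n\downarrow2$. Then $\vartheta_1(\lambda_i+\lambda_j)\le1$ shows that the average of $Z(\lambda_j)$ is at least $L+1-m-o(1)>m$, again a contradiction.

*Continuation.* At $n=1$ the same argument applies to the homotopy $(1-r)Z(\lambda)+r\lambda$, $0\le r\le1$. The Bethe equations therefore have Brouwer degree one. By the Leray–Schauder continuation theorem, some connected set of solutions meets both ends of the path.

On this set, $\Lambda_R(0)$ is a continuous eigenvalue of $T(0)$, by Proposition 2.2. The subset where it is the simple Perron–Frobenius eigenvalue is open and closed. It is non-empty by (3.5), so it is the whole set. ∎

### 3.2 Recursion from $L$ to $L+2$

From now on $P,Q$ denote the pair in Proposition 3.2. Pairs of monic polynomials of these degrees, with $P$ taken modulo $Q$, depend on $L$ parameters. So does $\phi$.

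**Proposition 3.3.** *The solutions of (3.2) of degree at most $m+d$ are spanned by $P$ and $Q$. The map $W$ is locally invertible at $(P,Q)$.*

*Proof.* For a solution $V$, the function $W(V,Q)/\phi$ is invariant under $x\to x+1$. It has no poles, because $\phi(1\pm z_k)\ne0$. Being bounded at infinity, it is constant.

After subtracting a multiple of $P$ from $V$, we have $D(V/Q)=0$. Then $V/Q$ is also invariant under $x\to x+1$, and it has no poles because $Q(1\pm i\lambda_j)\ne0$. It is a polynomial of degree at most two annihilated by $D$, hence a constant.

Let $(\delta P,\delta Q)$ lie in the kernel of the differential of $W$. The identities in Lemma 3.1 hold to first order, so $\delta R$ solves the linearisation of (2.2) and (2.3). Proposition 2.2 gives $\delta R=0$. Thus $\delta P$ and $\delta Q$ solve (3.2), and their degrees force $\delta Q=0$ and $\delta P\in\mathbb CQ$. ∎

We now write $y$ for the argument of our polynomials, so that $c=[y]^2$, and treat $x$ as a parameter. Put $\ell=c-[x]^2$. Since
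$$\ell^+\ell^-=(c-[x+\tfrac12]^2)(c-[x-\tfrac12]^2),$$
the pair $(\ell P,\ell Q)$ solves (3.1) at size $L+2$, with extra inhomogeneities $x\pm\frac12$.

**Proposition 3.4.** *If $[2x]\Lambda(x;1)\ne0$, then $W$ is locally invertible at $(\ell P,\ell Q)$. Continue this pair to the inhomogeneities $(z_1,\dots,z_L,v,x-\frac12)$. Let $\dot F$ be the derivative of its ratio with respect to $v$ at $v=x+\frac12$.*

*Then $\dot F=O(c^{d-1})$ at infinity. The only finite pole of $Q^2\dot F$ is at $c=[x]^2$. It is at most simple, with residue*
$$\frac{\gamma\,[d]}{\sin\gamma}\,\frac{\Phi^+(x)\Phi^-(x)}{\Lambda(x;1)}.\tag{3.7}$$

*Proof.* The differential of $W$ in a direction $(P_1,Q_1)$ is $W(P_1,\ell Q)+W(\ell P,Q_1)$. Its values at $y=x\pm\frac12$ are
$$P(x\pm1)Q_1(x)-Q(x\pm1)P_1(x).\tag{3.8}$$
If both vanish, (3.3) shows that $\ell$ divides $P_1$ and $Q_1$. Invertibility then follows from Proposition 3.3.

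For the $v$-derivative, (3.8) equals $-\gamma[d][2x]\Phi^+(x)/\sin\gamma$ with the upper sign, and $0$ with the lower sign. Therefore
$$(P_1,Q_1)(x)=-\frac{\gamma\,\Phi^+(x)}{\Lambda(x;1)\sin\gamma}\,(P,Q)(x-1).$$
The remaining claims follow from $Q^2\dot F=(P_1Q-PQ_1)/\ell$ and (3.1). ∎

## 4. Solution

**Definition 4.1.** With $F=P/Q$, let
$$\Theta_L=\frac{F(\xi_0)-F(\xi_L)}{a_0-a_L},\qquad u_L=\log\Theta_L,\qquad M_L(y)=\frac{F(y)-F(\xi_L)}{\Theta_L}.$$
If $a_0=a_L$, the divided difference is a derivative in $c$. These quantities are unchanged by $P\to P+\text{const}\cdot Q$. The same formulas define $u_{L+2}$ and $M_{L+2}$ for the pair of Proposition 3.4, and a dot denotes $\partial_v$ at $v=x+\frac12$. Finally, set
$$\mathcal K(x,y)=\frac{\dot M(y+\frac12)}{M_L(y+\frac12)-M_L(y-\frac12)},\qquad C_L=\frac{\sin\gamma}{\gamma}\times\begin{cases}n,&L\text{ even},\\-1/n,&L\text{ odd}.\end{cases}$$

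Once $P$ and $Q$ are known, the dotted quantities are found by solving a linear system, the derivative of (3.1).

**Theorem 4.1.** *Let $n>0$ and $L\ge1$, and let the parameters be physical. Then $\Theta_L\ne0$, and the mean currents are*
$$X_L^{(k)}=C_L\frac{\partial u_L}{\partial z_k},\qquad Y_L(x)=C_L\frac{\partial}{\partial v}u_{L+2}(z_1,\dots,z_L,v,x-\tfrac12)\Big|_{v=x+1/2}.\tag{4.1}$$
*If $[2\pm2z_k]\ne0$ for all $k$, then for every $b>0$ the generating function satisfies*
$$\epsilon(x)=(b-1)Y_L(x)+\frac12\oint\frac{dy}{2\pi i}\,\mathcal K(x,y)\,\epsilon(y+\tfrac12)\,\epsilon(y-\tfrac12).\tag{4.2}$$
*The contour consists of small positively oriented circles around the distinct points among $\pm z_1,\dots,\pm z_L$. The identities in $x$ hold for generic $x$, and hence as identities of rational functions of $[x]^2$.*

The condition $[2\pm2z_k]\ne0$ always holds if $n\ge1$ or if the lattice is homogeneous. For $n<1$ it excludes one value of $|z_k|$, where $\epsilon$ is obtained by continuity.

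Write $\epsilon=\sum_{r\ge1}\epsilon_r(b-1)^r$. Then (4.2) gives all cumulants through
$$\epsilon_1=Y_L,\qquad \epsilon_r(x)=\frac12\sum_{j=1}^{r-1}\oint\frac{dy}{2\pi i}\,\mathcal K(x,y)\,\epsilon_j^+(y)\,\epsilon_{r-j}^-(y).\tag{4.3}$$
In particular, the variance of the current per double row is
$$Y_L(x)-Y_L(x)^2+\oint\frac{dy}{2\pi i}\,\mathcal K(x,y)\,Y_L^+(y)\,Y_L^-(y).$$

### 4.1 Proof of the main result

Assume first that $[2\pm2z_k]\neq0$. Let $R_b$ be the polynomial belonging to $\Lambda(\,\cdot\,;b)$, and put
$$f=F^+-F^-=\frac{[d]\,\Phi}{Q^+Q^-}.$$
For a rational function $E$ of $c=[y]^2$, define the differential
$$\Omega_E=\frac{\sin\gamma}{\gamma\,[d]}\;\frac{Q^2E\,(R_b-R_1)}{g\,\phi^+\phi^-}\,dc.$$

**Lemma 4.2.** *Suppose that $E^\pm$ and $(E^+-E^-)/f$ are regular at the points $y=\pm z_k$. Then the residues of $\Omega_E$ at the zeros of $\phi^+\phi^-$ add up to*
$$-\frac12\oint\frac{dy}{2\pi i}\,\frac{E^+\epsilon^+\epsilon^-}{f}.$$

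*Proof.* Near $y=\pm z_k$, equations (2.1) and (2.3) give
$$[1+2y][1-2y]\,\Lambda^+\Lambda^-\equiv[2+2y][2-2y]\,\phi(y+1)\phi(y-1)\pmod\Phi .$$
The right side is non-zero there and independent of $b$. Hence $\epsilon^\pm$ are regular, and so is
$$(\epsilon^++\epsilon^-+\epsilon^+\epsilon^-)/f.\tag{4.4}$$

Since $dc=\gamma[2y]\,dy/\sin\gamma$, Baxter's equation gives
$$\Omega_E=\frac{[2y]\Lambda(y;1)Q^2}{[d]\,\Phi^+\Phi^-}\,E\epsilon\,dy=\Big(\frac1{f^+}+\frac1{f^-}\Big)E\epsilon\,dy .$$
The zeros of $\phi^+\phi^-$ correspond bijectively to the points $y=\frac12\pm z_k$ of $(0,1)$, where $y$ is a local coordinate. Only the term $1/f^-$ is singular there. After a shift of $y$, the sum of residues is $\oint\frac{dy}{2\pi i}E^+\epsilon^+/f$.

As $f$ is odd, averaging over $y\to-y$ turns this into
$$\frac12\oint\frac{dy}{2\pi i}\,\frac{E^+\epsilon^++E^-\epsilon^-}{f}.$$
By hypothesis we may replace $E^-$ by $E^+$. The regularity of (4.4) completes the proof. ∎

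*Proof of Theorem 4.1.* First take $E=F-F(\xi_L)$, for which $E^+-E^-=f$. The residues in Lemma 4.2 add up to $O((b-1)^2)$. The only other poles of $\Omega_E$ are at $c=a_0$ and at infinity. The residue theorem, at first order in $b-1$, gives
$$\Theta_L\,\frac{Q^2\,\partial_bR_b}{\phi^+\phi^-}\bigg|_{c=a_0,\ b=1}=-(-1)^Lt_0^2 .$$
This identity extends by continuity to all physical $z$. Hence $\Theta_L\ne0$.

Next take generic $x$ and
$$E=\Theta_L\dot M=\dot F-\dot F(\xi_L)-\dot u\,\big(F-F(\xi_L)\big).$$
By (3.1) at size $L+2$, the function $M_{L+2}^+-M_{L+2}^-$ is divisible by $\Phi$ near $\pm z_k$, for all $v$ close to $x+\frac12$. So Lemma 4.2 applies, and $E^+/f=\mathcal K$. The other possible poles of $\Omega_E$ are as follows.

- There is no pole at the zeros of $g$. Indeed, $M_{L+2}-(c-a_L)$ is divisible by $g$ near these points for every $v$, and hence so is $\dot M$.
- There is no pole at the zeros of $Q$, by Proposition 3.4.
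- At $c=[x]^2$, equation (3.7) gives the residue
$$[2x+1][2x-1]\,\frac{R_b(x)-R_1(x)}{g(x)\,\Lambda(x;1)}=\epsilon(x).$$
- At infinity, $Q^2E=-\dot u\,c^{L+1}+O(c^L)$. With (2.2) this gives $\Omega_E=\big(C_L(b-1)\dot u+O(1/c)\big)\,dc/c$.

The residue theorem now reads
$$\epsilon(x)-\frac12\oint\frac{dy}{2\pi i}\,\mathcal K\,\epsilon^+\epsilon^-=C_L(b-1)\,\dot u .$$
Its first order in $b-1$ is $Y_L=C_L\dot u$, and (4.2) follows.

Finally let $x=z_k-\frac12$. Proposition 3.4 applies, since we saw above that $\Lambda^+\Lambda^-\ne0$ at $z_k$. Replace $z_k$ by $v$ in $(P,Q)$ and multiply by $\ell$. The result solves (3.1) for the inhomogeneities $(z_1,\dots,z_L,v,z_k-1)$, so by local uniqueness it is the continued pair. Thus $u_{L+2}=u_L|_{z_k\to v}$, and $\dot u=\partial u_L/\partial z_k$.

Both formulas in (4.1) extend to the excluded values of $z_k$ by continuity. ∎

### 4.2 Examples

Take $z=0$ and $a_0=a_L=1$, and let $x\to0$.

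For $L=1$ and $n=1$, the recursion (4.3) gives $\epsilon_1=\frac12$ and $\epsilon_2=-\frac1{16}$. This agrees with the elementary result $1+\epsilon=(1+\sqrt b)^2/4$.

For $L=2$, equation (3.1) gives $Q=c+\frac2{n(n+2)}$ and $F=c+1/(n^2Q)$. Formula (4.1) yields $Y_2=13/40$ at $n=1$ and $Y_2=191/735$ at $n=2$. Direct computation with the transfer matrix gives the same values.

### 4.3 Specialisation $n=1$

Let $\tau_L(z_1,\dots,z_L)$ be the symplectic character with highest weight $(\lfloor\frac{L-j}2\rfloor)_{j=1}^L$, evaluated at the points $e^{2\pi iz_k/3}$. Put $\zeta_i=\xi_i-\frac32$.

**Corollary 4.3.** *At $n=1$, with a constant depending only on $L$,*
$$\Theta_L=\mathrm{const}\cdot\frac{\tau_L(z)\,\tau_{L+2}(\zeta_0,\zeta_L,z)}{\tau_{L+1}(\zeta_0,z)\,\tau_{L+1}(\zeta_L,z)},$$
$$M_L(y)=([y]^2-a_L)\,\frac{\tau_{L+2}(y+\frac32,\zeta_L,z)\;\tau_{L+1}(\zeta_0,z)}{\tau_{L+1}(y+\frac32,z)\;\tau_{L+2}(\zeta_0,\zeta_L,z)} .$$
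*The same formulas hold at size $L+2$. Hence (4.3) expresses every cumulant in symplectic characters.*

*Proof.* Take any solution of (3.1) with generic complex inhomogeneities, and let $V$ be a combination of $P$ and $Q$. By (3.2) and (3.5), the function $\psi(y)=\Phi(y)V(y+\frac32)$ satisfies
$$\psi(y)+\psi(y+1)+\psi(y+2)=0.$$
It is therefore a combination of the functions $\sin(2\pi jy/3)$ with $3\nmid j$ and $1\le j\le L+1+\deg V$.

For $V=Q$, these $j$ are exactly the $L+1$ exponents in Weyl's determinant for $\tau_{L+1}$. As $\psi$ vanishes at $z_1,\dots,z_L$, it is proportional to that determinant. So $Q(y+\frac32)\propto\tau_{L+1}(y,z)$.

For $V=P-F(\xi_L)Q$ there is one more exponent and one more zero, at $\zeta_L$. So $V/(c-a_L)$, evaluated at $y+\frac32$, is proportional to $\tau_{L+2}(y,\zeta_L,z)$.

The leading coefficient of $\tau_{j+1}$ in one variable is $\tau_j$ in the others. This fixes the normalisations and gives both formulas. ∎

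With $w=e^{-i\gamma v}$ we have $w\,\partial_w=(i/\gamma)\,\partial_v$. Thus (4.1) at $n=1$ is exactly [1, Theorem 3.5.1], with no conjecture assumed.

## 5. The asymptotic limit

In this section $0<n<2$ and the lattice is isotropic, so that $z=0$ and the current is evaluated at $x=0$. Limits are taken along $L$ of fixed parity.

**Theorem 5.1.** *For all $p_0,p_L\in(0,1]$,*
$$\lim_{L\to\infty}L\,Y_L(0)=\begin{cases}\dfrac{2\gamma\sin2\gamma}{\pi-\gamma},&L\text{ even},\\[3mm]\dfrac{(\pi-2\gamma)\tan\gamma}{\pi-\gamma},&L\text{ odd}.\end{cases}$$

For even $L$ and $p_0=p_L=1$, the quantity $Y_L/2$ is the number of crossing clusters per unit length. At $n=1$ we recover Cardy's value $\sqrt3/(4L)$.

We first treat a family of parameters satisfying a constraint of the type in [9]. Put $\nu=\pi/\gamma$. Let $\theta_0=\gamma$ for even $L$ and $\theta_0=2\gamma-\pi$ for odd $L$. For $\xi_0,\xi_L\in(1,\nu-1)$ set
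$$\theta=\theta_0+2\gamma(\xi_0+\xi_L-\nu),\qquad b=1+\frac{\cos\theta-\cos\theta_0}{2t_0^2\sin^2\gamma}.\tag{5.1}$$
We keep $\theta$ in an interval around $\theta_0$ on which $b>0$ and $\theta>\gamma-\pi$.

**Proposition 5.2.** *Under (5.1),* $\displaystyle L\log(1+\epsilon(0))\to\frac{\theta_0^2-\theta^2}{2(\pi-\gamma)}$.

*Proof.* *Step 1: Bethe equations.* In this proof take $m=\lceil L/2\rceil$. Put $\beta(x)=\prod_{i=0,L}[\xi_i+1-x]/[\xi_i+x]$, and replace (3.2) by
$$[2x]\Lambda Q=\beta(x)\Phi^+Q(x-1)+\beta(-x)\Phi^-Q(x+1).\tag{5.2}$$
This adds $Z_\beta=-\sum_i(\vartheta_{\xi_i}+\vartheta_{\xi_i+1})$ to (3.4), and now $Z(\infty)=m+\frac12+\theta/\pi$.

A solution of the Bethe equations makes $g\Lambda$ a polynomial. Since $g\beta=g$ at the zeros of $[2x-1]$, the function $\Lambda$ has the form $\Lambda_R$. At infinity $(-c)^{-L}\Lambda\to2\cos\theta$, which is (2.5). From $\beta(x)\beta(1-x)=1$ we get
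$$[2x+1][2x-1]\Lambda^+\Lambda^--\Phi(x+1)\Phi(x-1)=O(x^{2L+1}).$$
The left side is even, so it is $O(x^{2L+2})$. This is (2.3).

Expression (3.6) is positive because $\theta>\gamma-\pi$. The continuation argument of Proposition 3.2 therefore applies, once it is given a starting point. Take $n=1$, $\xi_0=\frac54$ and $\xi_L=\frac74$, where $b=1$. There $\tilde Q=(c-a_0)Q$ solves (3.2). The function $\phi/(\tilde Q^+\tilde Q^-)$ is $O(c^{-2})$, so the residues at its extra pair of poles are also opposite. The derivation of (3.5) then applies to $\tilde Q$.

Hence (5.2) holds for $\Lambda=\Lambda(x;b)$, with real roots $\lambda_j$.

*Step 2: a uniform bound.* Let $\mathcal N$ be the odd step function with unit jumps at $0$ and $\pm\lambda_j$, and put $s=\mathcal N-Z$. At each jump $s$ goes from $-\frac12$ to $\frac12$, and $s(\infty)=-\theta/\pi$.

The Fourier transform of $\vartheta_a'$ is $\sinh((\nu-2a)k/2)/\sinh(\nu k/2)$. Fourier inversion of the definition of $Z$ therefore gives
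$$Z=LZ_0+Z_1-J*Z_1-J*s,\tag{5.3}$$
where $Z_0$ is odd and
$$Z_0'=\frac1{\cosh\pi\lambda},\qquad Z_1=\vartheta_1(\lambda)+\vartheta_1(2\lambda)+Z_\beta,\qquad \hat J=\frac{\sinh((\nu-2)k/2)}{2\cosh(k/2)\sinh((\nu-1)k/2)}.$$
The Schwartz function $J$ is a convolution of two positive functions, and $\int J=\frac{\nu-2}{2(\nu-1)}<\frac12$.

Compare $s(\lambda)$ with its values at the neighbouring jumps, or at infinity. Since $Z_0$ is increasing, we get $\|s\|_\infty\le\mathrm{const}+2\|s\|_\infty\int J$. So $s$ is bounded uniformly in $L$. By (5.3), so are $Z-LZ_0$ and each of its derivatives.

On any compact set and for large $L$, it follows that $Z$ is increasing and $s=\frac12-\{Z\}$, where braces denote the fractional part. Consequently $s$ and $S=\frac1{24}-\frac12s^2$ tend to zero when integrated against any fixed integrable function.

*Step 3: the eigenvalue.* Letting $x\to0$ in (5.2) gives
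$$\Lambda(0;b)=\frac{\pi\sin\gamma}{\gamma}\,Z'(0)\,\beta(0)\,\Phi(\tfrac12)\,\exp\int_{\lambda\ne0}h\,d\mathcal N,\qquad h=\log\Big|\frac{[1+i\lambda]}{[i\lambda]}\Big| .$$
From $h=\pi\int_0^1\vartheta_a'\,da$, the function $h_0=h-J*h$ has Fourier transform $\pi\tanh(k/2)/k$. Thus $h_0=\log\coth(\pi|\lambda|/2)$. Parseval's identity gives
$$\int h_0\,(\vartheta_\xi'+\vartheta_{\xi+1}')=\pi\int_\xi^{\xi+1}\vartheta_a'(0)\,da=\log\frac{[\xi+1]}{[\xi]},$$
so $\int h_0Z_\beta'=-\log\beta(0)$. Substituting $d\mathcal N=dZ+ds$ and (5.3), we obtain
$$\log\Lambda(0;b)=A_1L+A_0+\log Z'(0)+\int_{\lambda\ne0}h_0\,ds,\tag{5.4}$$
where $A_0$ and $A_1$ depend only on $\gamma$.

Let $\chi$ be a smooth, even, compactly supported function equal to $1$ near $0$. In the variable $v=Z(\lambda)/L$ we have $\chi h_0=-\chi_1(v)\log|v|+\chi_2(v)$. The functions $\chi_i$ are smooth and compactly supported, uniformly in $L$. Moreover $\chi_1=1$ near $0$, and $\chi_2(0)=\log(2Z'(0)/(\pi L))$. The Euler–Maclaurin and Stirling formulas give
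$$\int_{\lambda\ne0}\chi h_0\,ds=-\log(2\pi L)-\chi_2(0)+O(L^{-2})=-\log(4Z'(0))+O(L^{-2}).$$

After integration by parts, the rest of the integral in (5.4) is $2\pi\int\psi Z_0's$. Here $\psi$ is a fixed smooth function, zero for $\lambda\le0$ and equal to $\coth\pi\lambda$ for large $\lambda$.

*Step 4: the term of order $1/L$.* By (5.3),
$$L\int\psi Z_0's=\int\psi Z's-\int\psi\,(Z_1'-J*Z_1')\,s+\int\psi s\,(J'*s).$$
The function $S$ is continuous and $S'=Z's$. The first term therefore equals $S(\infty)-\int\psi'S$, which tends to $\frac1{24}-\frac{\theta^2}{2\pi^2}$. The second term tends to $0$.

In the third term, split the last factor as $s=\psi s+(1-\psi)s$. The contribution of $(1-\psi)s$ tends to $0$ by Step 2 and dominated convergence. Since $J'$ is odd, the contribution of $\psi s$ is exactly
$$\lim_{K\to\infty}\iint_{\lambda<K<\mu}(\psi s)(\lambda)\,J'(\lambda-\mu)\,(\psi s)(\mu)\,d\lambda\,d\mu=\frac{\theta^2}{2\pi^2}\int J .$$
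Altogether,
$$\log\Lambda(0;b)=A_1L+A_0-\log4+\frac1L\Big(\frac\pi{12}-\frac{\theta^2}{2(\pi-\gamma)}\Big)+o(1/L).$$
The case $\theta=\theta_0$ gives $\Lambda(0;1)$, which is independent of $\xi_0,\xi_L$. Subtracting proves the proposition. ∎

*Proof of Theorem 5.1.* Adding marks cannot decrease $N$. Hence, for fixed $b$, the function $\epsilon(0)$ is monotone in $(p_0,p_L)$.

Fix $\xi\in(1,\nu/2)$ and put $p=[\xi]^{-2}$. For $\theta$ near $\theta_0$, let $\delta=(\theta-\theta_0)/(2\gamma)$. The pairs $(\xi+\delta,\nu-\xi)$ and $(\xi,\nu-\xi+\delta)$ both satisfy (5.1), and their marking probabilities lie on either side of $(p,p)$. So the limit in Proposition 5.2 holds at $p_0=p_L=p$ for all $b$ near $1$.

The functions $\log(1+\epsilon(0))$ are convex in $\log b$, so their derivatives converge too. This gives
$$L\,Y_L(0)\to\frac{2t_0^2\,\theta_0\sin^2\gamma}{(\pi-\gamma)\sin\theta_0},$$
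which is the stated limit, for $p_0=p_L\in(\sin^2\gamma,1)$.

For general probabilities, fix $p<p'$ in this interval. Divide each strand that visits both sides into maximal runs of successive visits to one side. The following facts hold up to bounded end effects.

- With all arcs marked, $N$ is the number of runs.
- Each unmarked run lowers $N$ by at most $2$.
- Each pair of consecutive marked runs contributes a crossing line.
- Marking an unmarked run whose neighbours are marked raises $N$ by $2$.

Write $Y(p_0,p_L)$ for $Y_L(0)$. The third fact gives $Y(1,1)\le p^{-2}Y(p,p)$. The fourth bounds the density of runs with at most $K$ visits by a constant times $Y(p',p')-Y(p,p)$. The second then gives
$$0\le Y(1,1)-Y(p_0,p_L)\le B_K\big(Y(p',p')-Y(p,p)\big)+2p^{-2}\big(1-\min(p_0,p_L)\big)^K\,Y(p,p),$$
with $B_K$ independent of $L$. Multiply by $L$, let $L\to\infty$, and then let $K\to\infty$. The limit of $L\,Y(p_0,p_L)$ is therefore the same for all $p_0,p_L\in(0,1]$. ∎

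## Conclusion and outlook

The ratio of four characters in the current formula of [1, 2] is a divided difference of $P/Q$. In this form the formula holds for every positive loop weight, and it is the first term of the exact equation (4.2) for the full generating function.

For general $n$, the polynomials are determined by the Bethe equations, and we have no analogue of the character formula. We have not treated boundary loops with a weight different from $n$. The large $L$ limit is proved here only for the first cumulant. The higher ones would require estimates on the kernel $\mathcal K$ that are uniform in $L$.
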